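\documentclass[aps,prc]{revtex4-2}
\usepackage{amsmath}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{The Complete $1/N_c$ Correction to $g_A$ in the NJL Model and Charge Conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We derive the complete $1/N_c$ correction to $g_A$ for the soliton of the NJL model in a finite quark basis, with no prescription for ordering collective operators. The known time-ordered rotational term emerges as one part of the zero-mode contribution, and the remaining terms are given in closed form. Each of them, and every higher order in $1/N_c$, has the correct sign under charge conjugation.
\end{abstract}
\maketitle

The $1/N_c$ rotational correction of refs.~\cite{WW,C94} raises the axial coupling constant of the chiral quark soliton (Nambu--Jona-Lasinio) model from about $0.8$ to about $1.2$, and it is still the standard treatment of $g_A$ in this model~\cite{W26}. It comes from a commutator of collective operators and therefore depends on their order. Schechter and Weigel~\cite{SW} argued that G-parity forces it to vanish. Christov, Goeke and Pobylitsa~\cite{CGP} answered that the time-ordered expression of ref.~\cite{C94} does change sign between nucleon and antinucleon. This does not determine the correction, however. Any multiple of that expression passes the same test, and meson loops of the same order are left out~\cite{Review}. Moreover, corrections of this type conflict with PCAC if the soliton profile is kept fixed~\cite{AW} and, for three flavours, with the algebra of the flavour charges~\cite{PWG}.

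In this report we calculate the whole $1/N_c$ correction from the quark Hamiltonian and locate the time-ordered term in it. We show that the relation
\begin{equation}
g_A[\bar N]=-g_A[N]
\label{G}
\end{equation}
holds for each of its parts and in all higher orders. A solvable example confirms the formula and shows that the new terms can reverse the sign of the correction.

We regularize the model by keeping a finite-dimensional space of one-quark states which respects its symmetries, for instance the plane waves below a momentum cutoff in a periodic cubic box. For a matrix $B$ on this space, $\hat B=\psi^\dagger B\psi$ includes the sum over colours. The Hamiltonian is
\begin{equation}
H=\hat K+N_c\,F(\hat\Gamma/N_c),\qquad K=\gamma_0(-i\gamma^k\partial_k+m_0).
\label{H}
\end{equation}
The $\Gamma_\alpha$ are the real Fourier components of the densities $\gamma_0$ and $i\gamma_0\gamma_5\tau^a$. The symmetrically ordered polynomial $F$ is invariant under isospin, the symmetries of the box and G-parity. For the four-quark interaction, $F(x)\propto-\sum x_\alpha^2$. Only finitely many derivatives of $F$ at the soliton enter a given order, so a smooth $F$, as obtained on the chiral circle, can be treated in the same way. With the spin matrices $\Sigma^k$ we put
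\begin{equation}
X^{ka}=\Sigma^k\tau^a,\qquad A=X^{kk},\qquad g_A=\langle p\uparrow|\hat X^{33}|p\uparrow\rangle .
\end{equation}
Time reversal combined with an isorotation by $\pi$ about the 2-axis is antiunitary and has square $+1$. In the corresponding real basis $K$, $\Gamma_\alpha$ and $X^{ka}$ are real and symmetric, and $\gamma_0\gamma_5$ is real. The isospin $t^a=\tau^a/2$, the momentum $p^k$ and the angular momentum are imaginary and antisymmetric.

The soliton is described by a real projector $P$ on the occupied states $m$, that is, on the Dirac sea and the valence level. Non-occupied states are labelled by $n$. They are all eigenstates of
\begin{equation}
h=K+\Gamma_\alpha\,\partial_\alpha F(x),\qquad x_\alpha=\tr\Gamma_\alpha P .
\end{equation}
On the space of pairs $(nm)$ we use the vectors $\gamma_\alpha=(\Gamma_\alpha)_{nm}$ and the matrices
\begin{equation}
E=\operatorname{diag}(\epsilon_n-\epsilon_m),\qquad
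v=f_{\alpha\beta}\gamma_\alpha\gamma_\beta^T,\qquad
{\cal M}=E^{1/2}(E+2v)E^{1/2},
\end{equation}
where $f_{\alpha\beta}=\partial_\alpha\partial_\beta F(x)$. The eigenvalues $\omega_j^2$ of ${\cal M}$, with orthonormal eigenvectors $e_j$, are the squared frequencies of the random phase approximation (RPA). Let $Q^i$ be the broken generators, namely the $t^a$ and, if the basis is translation invariant, the $p^k$. Each gives a real vector $u^i=-iQ^i_{nm}$ with $(E+2v)u^i=0$.

We assume that there is a stable hedgehog, in the following sense. Its Slater determinant is invariant under rotations accompanied by the same isorotation, and it has definite parity. All $E_{nm}$ are positive. The $u^i$ are independent and account for all zero modes, and the other modes, labelled by $\nu$, have $\omega_\nu^2>0$. Finally, $\tr AP\neq0$. The nucleon is the state at rest with spin and isospin $1/2$ in the ground band of this soliton, for odd $N_c$. As usual, all statements refer to the coefficients of the perturbative $1/N_c$ expansion at fixed cutoff.

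Now add a source $\lambda A$ to $K$ and let the hedgehog adjust self-consistently. A prime will denote $d/d\lambda$ at $\lambda=0$. Since $A$ is invariant under the combined rotations and the $u^i$ are vectors, the response is well defined:
\begin{equation}
P'_{nm}=-\big[(E+2v)^{-1}A\big]_{nm},\qquad
\tilde A\equiv h'=A+\Gamma_\alpha f_{\alpha\beta}\tr\Gamma_\beta P' .
\end{equation}
Our result is
\begin{equation}
g_A=-\frac19\,(N_c\,a_0+a_1)+O(1/N_c),\qquad a_0=\tr AP,\qquad
a_1=\frac12\Big(\sum_\nu\omega_\nu-\sum_{nm}E_{nm}\Big)' .
\label{main}
\end{equation}
Sorted by the poles of the meson propagator, the correction reads
\begin{equation}
a_1=T[A]+T[\tilde A-A]+a_{\rm rec}+a_{\rm tr}+a_{\rm ex}+a_{\rm vib}.
\label{split}
\end{equation}
The first three terms come from the rotational zero modes:
\begin{equation}
T[B]=\frac1\theta\sum_{nm}\frac{t^a_{mn}\,[t^a,B]_{nm}}{E_{nm}},\qquad
a_{\rm rec}=\frac1{2\theta}\Big(\sum_{nm}t^a_{mn}t^a_{nm}\Big)',\qquad
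\theta=\frac23\sum_{nm}\frac{t^a_{mn}t^a_{nm}}{E_{nm}} .
\label{rot}
\end{equation}
Here $\Theta=N_c\theta$ is the usual moment of inertia. The translational term $a_{\rm tr}$, present when the $p^k$ are among the $Q^i$, is the sum of these three with $t^a$ replaced by $p^k$. The exchange and vibrational terms are
\begin{align}
a_{\rm ex}&=\frac12 f_{\alpha\beta}\,(\gamma_\alpha\cdot\gamma_\beta)',
\label{ex}\\
a_{\rm vib}&=\sum_\nu\bigg[\frac{c_\nu\cdot f'c_\nu}{4\omega_\nu}
-\Big(\sum_{nm}\frac{(Z_\nu)_{nm}^2}{2\omega_\nu(E_{nm}+\omega_\nu)}\Big)'\,\bigg],
\label{vib}
\end{align}
with $c_{j\alpha}=\sqrt2\,\gamma_\alpha\cdot E^{1/2}e_j$ and $Z_j=\Gamma_\alpha f_{\alpha\beta}c_{j\beta}$. In the last bracket only the quark states and energies are differentiated, while $\omega_\nu$ and the matrix $Z_\nu$ are held fixed. For the four-quark interaction $f'=0$.

From $[t^a,A]=i\varepsilon^{akd}\Sigma^k\tau^d$ and the antisymmetry of $\tau^a$ one finds
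\begin{equation}
-\frac19\,T[A]=\frac{N_c}9\,\frac i{2\Theta}\sum_{nm}
\frac{\varepsilon^{akd}\langle m|\Sigma^k\tau^d|n\rangle\langle n|\tau^a|m\rangle}{\epsilon_n-\epsilon_m}.
\label{TO}
\end{equation}
This is exactly the correction of refs.~\cite{C94,CGP}. Thus it is the first of the six terms in (\ref{split}).

To derive (\ref{main}) we first introduce the collective coordinates in a way that leaves no freedom of ordering. Let the columns of a real matrix $\Phi$ be a set of orbitals, and let $|\Phi\rangle$ be the Slater determinant in which each is filled with all colours. These states span the colour singlets of the given quark number. A singlet is therefore determined by $\Psi(\Phi)=\langle\Phi|\Psi\rangle$, and $\Psi(\Phi C)=(\det C)^{N_c}\Psi(\Phi)$. In the eigenbasis of $h$, with blocks $o$ (occupied) and $u$ (non-occupied), take $\Phi(z)=\binom1z$. For any real $B$,
\begin{equation}
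\frac d{ds}\Psi\big(e^{sB}\Phi(z)\big)\Big|_{s=0}
=\Big[N_c\tr(B_{oo}+B_{ou}z)+(B_{uo}+B_{uu}z-zB_{oo}-zB_{ou}z)\cdot\partial_z\Big]\Psi .
\label{Dyson}
\end{equation}
The left-hand side is the action of $\hat B^\dagger$, so this is the exact Dyson representation~\cite{KM} of the bilinears. In terms of $b^\dagger=\sqrt{N_c}\,z$, $b=\partial_z/\sqrt{N_c}$, $q=(b+b^\dagger)/\sqrt2$ and $\pi=i(b^\dagger-b)/\sqrt2$ it gives
\begin{equation}
H=N_cW+\tfrac12\,\pi\cdot E\pi+\tfrac12\,q\cdot(E+2v)q-\tfrac12\tr E+O(N_c^{-1/2}),
\label{RPA}
\end{equation}
where $W=\tr KP+F(x)$. There is no term of order $\sqrt{N_c}$ because $h_{nm}=0$. In the normal coordinates, $q=E^{1/2}\sum_j e_jq_j$ and $\pi=E^{-1/2}\sum_j e_j\pi_j$, the quadratic part is $\frac12\sum_j(\pi_j^2+\omega_j^2q_j^2)$.

Isorotations $R$ and translations are real orthogonal matrices. A state at rest is thus described near the soliton by the function $\Psi(R\Phi(w))$ of $R$ and $w$, where $w\cdot u^i=0$. We apply (\ref{Dyson}) in the rotated frame, that is, with $B$ replaced by $R^{-1}BR$. The derivatives along the $u^i$ are eliminated by using (\ref{Dyson}) once more for $B=-iQ^i$. For $Q^i=t^a$ its left-hand side is, up to a phase, the right generator $J^a$ acting on $R$, and for $Q^i=p^k$ it is zero. These linear equations for $u^i\cdot\partial_z$ have a unique solution as a power series in $w$. After the rescaling $w=\xi/\sqrt{N_c}$ every bilinear, and hence $H$, becomes a series
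\begin{equation}
\hat B=\sum_{l\ge0}N_c^{1-l/2}B_l ,\qquad B_0=\tr(R^{-1}BRP)\quad\text{for a bilinear}.
\end{equation}
The operator $B_l$ has parity $(-1)^l$ under $\xi\to-\xi$ and degree at most $l/2$ in $J$. This is only a change of variables in a differential operator, so the order of all factors is fixed.

To leading order the equations just used say that $u^i\cdot\pi=0$. The $N_c^0$ part of $H$ is therefore (\ref{RPA}) with the zero modes deleted. Its ground states are the oscillator vacuum multiplied by arbitrary functions of $R$, and they are separated from all other states by a gap of order $N_c^0$. Isospin acts on these functions from the left and spin from the right, so the nucleon occurs once. Degenerate perturbation theory applies, and half-integer orders vanish in the band by the parity in $\xi$. In particular
\begin{equation}
M_N=N_cW+{\cal E}+O(1/N_c),\qquad
{\cal E}=\frac12\Big(\sum_\nu\omega_\nu-\tr E\Big),
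\label{mass}
\end{equation}
which is the familiar RPA energy~\cite{MW69,BRNG}.

Next we need the form of $\hat X$ in the band. The band is decoupled by a similarity transformation $e^{S}$, $S=N_c^{-1/2}S_1+N_c^{-1}S_2+\dots$, which commutes with the symmetries. It is built from the terms of order $N_c^{-1/2}$ and $N_c^{-1}$ in $H$, so $S_1$ and $S_2$ have degree at most one and two in $J$. The leading term of $\hat X^{ka}$ is $N_cX_0=N_ca_0D^{ak}/3$, where $R^{-1}\tau^aR=D^{ab}\tau^b$. The $N_c^0$ term is the oscillator vacuum element of
\begin{equation}
X_2+[X_1,S_1]+[X_0,S_2]+\tfrac12[[X_0,S_1],S_1].
\end{equation}
It is at most linear in $J$, because a commutator with a function of $R$ lowers the degree. Even for a cubic box, the only covariant operators of this kind are $D^{ak}$ and $\varepsilon^{kbc}D^{ab}J^c$. The second is a combination of $D^{ak}$ and $[J^2,D^{ak}]$. Hence, for some numbers $a_1$ and $y$,
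\begin{equation}
X^{ka}_{\rm band}=\tfrac13(N_ca_0+a_1)D^{ak}+y\,[J^2,D^{ak}]+O(1/N_c),
\label{band}
\end{equation}
in accordance with the large-$N_c$ consistency conditions~\cite{DM}. The commutator has no diagonal elements, and $\langle p\uparrow|D^{33}|p\uparrow\rangle=-1/3$. This gives the first formula in (\ref{main}), with $a_1$ still unknown.

We determine $a_1$ by evaluating $\langle N|\hat X^{ka}\hat X^{ka}|N\rangle$ in two ways. The first is to insert intermediate states. In the sum over the band, $y$ drops out at order $N_c$, since $D^{ak}D^{ak}=3$ commutes with $J^2$. For the other states we use the equation of motion. The bilinears with matrices $i[\Gamma_\alpha,X]$ and $i[K,X]$ have no term of order $N_c$, since these matrices are antisymmetric. With $\chi^{kb}=(X^{kb})_{nm}$ it follows that
\begin{equation}
i[H,\hat X^{ka}]=\sqrt{2N_c}\,D^{ab}\,\chi^{kb}\cdot E\pi+O(N_c^0).
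\end{equation}
Outside the band, only the one-phonon states are therefore reached with an amplitude of order $\sqrt{N_c}$. Dividing by the excitation energy and using $|\langle\nu|\pi_\nu|0\rangle|^2=\omega_\nu/2$, we get
\begin{equation}
\langle\hat X^{ka}\hat X^{ka}\rangle=\tfrac13(N_ca_0+a_1)^2+N_cV+O(N_c^0),\qquad
V=\sum_{\nu,k,b}\frac{(\chi^{kb}\cdot E^{1/2}e_\nu)^2}{\omega_\nu}.
\label{sum1}
\end{equation}

The second way is to differentiate the nucleon mass of $H_\mu=H+\mu\hat X^{ka}\hat X^{ka}/(2N_c)$ with respect to $\mu$. This Hamiltonian is again of the form (\ref{H}), with the $X^{ka}$ as additional real vertices. It has the same continuous symmetries as $H$, so for small $\mu$ it has a stable hedgehog and (\ref{mass}) applies. Since $\tr X^{ka}P=\delta^{ka}\tr AP/3$, its mean field is that of the source $\lambda A$ with $\lambda=\mu a_0/3+O(\mu^2)$. Its RPA matrix is
\begin{equation}
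{\cal M}(\lambda)+2\mu\,E^{1/2}\chi^{kb}(\chi^{kb})^TE^{1/2}.
\end{equation}
At $\mu=0$ we thus have $dW/d\mu=a_0^2/6$ and $d{\cal E}/d\mu=a_0{\cal E}'/3+V/2$. The Hellmann--Feynman theorem, which holds order by order, gives
\begin{equation}
\langle\hat X^{ka}\hat X^{ka}\rangle=2N_c\frac{dM_N}{d\mu}
=\tfrac13N_c^2a_0^2+\tfrac23N_ca_0{\cal E}'+N_cV+O(N_c^0).
\label{sum2}
\end{equation}
Comparison with (\ref{sum1}) yields $a_1={\cal E}'$, which proves (\ref{main}).

To obtain (\ref{split}), introduce the quark loop and the meson propagator at Euclidean frequency $\omega$,
\begin{equation}
\Pi_{\alpha\beta}=\gamma_\alpha\cdot\frac{2E}{E^2+\omega^2}\,\gamma_\beta,\qquad
{\cal D}=(1+f\Pi)^{-1}f=f-\sum_j\frac{(fc_j)(fc_j)^T}{\omega^2+\omega_j^2}.
\label{prop}
\end{equation}
The last form follows from $\Pi(1+f\Pi)^{-1}=\sum_jc_jc_j^T/(\omega^2+\omega_j^2)$. The logarithmic derivative of the identity $\det({\cal M}+\omega^2)=\det(E^2+\omega^2)\det(1+f\Pi)$ is
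\begin{equation}
\sum_j\frac{e_j\cdot{\cal M}'e_j}{\omega^2+\omega_j^2}-\sum_{nm}\frac{2E_{nm}E'_{nm}}{E_{nm}^2+\omega^2}
=\tr({\cal D}\Pi')+\sum_j\frac{c_j\cdot f'c_j}{\omega^2+\omega_j^2}.
\end{equation}
We remove the $1/\omega^2$ pole from both sides and integrate over the real line with the measure $d\omega/4\pi$. The left-hand side becomes ${\cal E}'$. On the right, the constant $f$ in ${\cal D}$ gives (\ref{ex}), and the modes $\nu$ give (\ref{vib}). A zero mode contributes
\begin{equation}
-\int\frac{d\omega}{4\pi}\,\frac1{\omega^2}
\Big[\sum_{nm}(Z_i)^2_{nm}\Big(\frac{2E_{nm}}{E_{nm}^2+\omega^2}-\frac2{E_{nm}}\Big)\Big]'
=\Big(\sum_{nm}\frac{(Z_i)^2_{nm}}{2E_{nm}^2}\Big)' .
\label{zero}
\end{equation}
For isorotations $e_a=(2/\theta)^{1/2}E^{-1/2}u^a$. These vectors are orthonormal by the hedgehog symmetry, and orthogonal to the translational ones by parity. The number $2\gamma_\alpha\cdot u^a$ is the change of $x_\alpha$ under the isorotation, so $Z_a=-i[t^a,h]/\sqrt\theta$, with $h$ taken at $\lambda=0$. Between eigenstates of $h+\lambda\tilde A$ one has
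\begin{equation}
\langle n|[t^a,h]|m\rangle=-E_{nm}\,t^a_{nm}-\lambda\,[t^a,\tilde A]_{nm}.
\end{equation}
Summed over $a$, (\ref{zero}) is therefore $a_{\rm rec}+T[\tilde A]$. The same calculation with $p^k$ gives $a_{\rm tr}$. This proves (\ref{split}).

We now turn to charge conjugation, for which we use G-parity as in refs.~\cite{SW,CGP}. The matrix $\Lambda=\gamma_0\gamma_5$ commutes with $X^{ka}$, $Q^i$ and the angular momentum, and
\begin{equation}
\Lambda K\Lambda^{-1}=-K,\qquad \Lambda\Gamma_\alpha\Lambda^{-1}=-\eta_\alpha\Gamma_\alpha\quad\text{(no sum)},
\end{equation}
where $\eta_\alpha=+1$ for scalars and $-1$ for pseudoscalars. The matrices $K$, $\Gamma_\alpha$ and $X^{ka}$ are traceless, and $F(\eta x)=F(x)$. The self-consistent antisoliton in the presence of the source is consequently
\begin{equation}
\bar P(\lambda)=\Lambda\,[1-P(-\lambda)]\,\Lambda^{-1},\qquad
\bar h(\lambda)=-\Lambda\,h(-\lambda)\,\Lambda^{-1}.
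\label{anti}
\end{equation}
For the leading term this gives $\bar a_0=\tr A(1-P)=-a_0$.

For the correction, note that the pair $(nm)$ of the soliton at $-\lambda$ corresponds to the antisoliton pair at $\lambda$ with non-occupied state $\Lambda|m\rangle$ and occupied state $\Lambda|n\rangle$. Under this correspondence
\begin{equation}
\bar E=E,\qquad \bar\gamma_\alpha=-\eta_\alpha\gamma_\alpha,\qquad \bar f=\eta f\eta,\qquad \bar{\cal M}={\cal M}.
\end{equation}
At $\lambda=0$ also $\bar\theta=\theta$, $\bar c_j=-\eta c_j$ and $\bar Z_j=\Lambda Z_j\Lambda^{-1}$. Each of $a_{\rm rec}$, $a_{\rm ex}$ and the individual terms of $a_{\rm vib}$ is thus the derivative of a function that obeys $\bar\varphi(\lambda)=\varphi(-\lambda)$, and it changes sign. In $T[B]$ the correspondence interchanges $n$ and $m$. Since $t^a$ is antisymmetric and $[t^a,B]$ is symmetric for real symmetric $B$,
\begin{equation}
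\bar T[\Lambda B\Lambda^{-1}]=-T[B].
\end{equation}
By (\ref{anti}) this applies to both $B=A$ and $B=\tilde A-A$, and the same holds with $p^k$. All six terms in (\ref{split}), and even each vibrational mode separately, satisfy (\ref{G}). The case $B=A$ is the result of ref.~\cite{CGP}.

Higher orders need no further calculation. The unitary map $\psi\to\Lambda\psi^\dagger$, written in the real basis, sends the bilinear with matrix $B$ to the one with matrix $-(\Lambda^{-1}B\Lambda)^T$, plus $N_c\tr B$. It leaves $H$, spin, isospin and momentum unchanged and reverses $\hat X^{ka}$. It also sends the determinant with orbitals $R\binom1w$ to the one with orbitals $R\Lambda\binom{-w^T}1$. It therefore keeps $R$, acts linearly on $w$ and does not mix orders in $N_c$. The expansion constructed above for the nucleon is mapped term by term onto that for the antinucleon, so (\ref{G}) holds in every order.

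An independent check is provided by a model which can be solved for every $N_c$. Place $N_c$ quarks in two levels, each with spin and isospin $1/2$. With $l_1=|1\rangle\langle1|$, $l_2=|2\rangle\langle2|$ and $l_x=|1\rangle\langle2|+|2\rangle\langle1|$, let
\begin{equation}
H=\Delta\,\hat l_2+\zeta\,\hat l_x-\frac\kappa{2N_c}\hat Y^{ka}\hat Y^{ka},\qquad
Y^{ka}=\sigma^k\tau^a\,l_1,\qquad X^{ka}=\sigma^k\tau^a\,l_x .
\end{equation}
The derivation of (\ref{main}) and (\ref{split}) applies without change. We take $\kappa>0$ and $\delta\equiv\Delta+3\kappa>3\kappa/2$, so that the mean-field minimum at $\zeta=0$ is the hedgehog in level 1, and we work to first order in $\zeta$.

For $r$ quarks in level 1 with spin and isospin $j$, the SU(4) Casimir operator gives $\hat Y^{ka}\hat Y^{ka}=3r(r+4)-8j(j+1)$. Promoting one quark of the nucleon to level 2 leaves a core with $j=0$ or $1$ and costs the energy $\delta+\kappa[3+8j(j+1)]/(2N_c)$. For the promoted quark, $\langle\sigma^3\tau^3\rangle$ equals $1$ and $1/9$ in the two cases. The weights of the two cores add up to $N_c$ and must reproduce the quark model value $(N_c+2)/3$~\cite{KP}, so they are $(N_c+3)/4$ and $3(N_c-1)/4$. Hence
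\begin{equation}
g_A=-2\zeta\Big[\frac{N_c+3}{4\delta+6\kappa/N_c}+\frac{N_c-1}{12\delta+114\kappa/N_c}\Big]
=-\frac{2\zeta}{3\delta}\Big[N_c+2-\frac{7\kappa}{2\delta}+O(1/N_c)\Big].
\label{exact}
\end{equation}

In the mean field, the occupied orbital is the grand-spin singlet with level amplitudes $d=(1,s)$, where $s=-(\zeta-3\lambda)/\delta$. This gives $a_0=6\zeta/\delta$. The occupation $\rho=1-s^2$ of level 1 has $\rho'=a_0/\delta$, and $\tilde A-A=\kappa\rho'\,\sigma^k\tau^k\,l_1$. In the grand-spin triplet, for any real symmetric level matrix $l$,
\begin{equation}
E=\begin{pmatrix}4\kappa&\zeta\\ \zeta&\delta\end{pmatrix},\qquad
T[\sigma^k\tau^k\,l]=-6\,\frac{d\cdot E^{-1}l\,d}{d\cdot E^{-1}d}.
\end{equation}
Further, $a_{\rm ex}=-\frac12\kappa(9\rho-3\rho^2)'$. The recoil term vanishes because $\sum_n t^a_{mn}t^a_{nm}=3/4$ is constant, and $a_{\rm vib}=O(\zeta^2)$ because $c_\nu=O(\zeta)$. The remaining terms are
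\begin{equation}
T[A]=a_0\Big(2+\frac{4\kappa}\delta\Big),\qquad
T[\tilde A-A]=-a_0\frac{6\kappa}\delta,\qquad
a_{\rm ex}=-a_0\frac{3\kappa}{2\delta}.
\end{equation}
Their sum, $a_0(2-7\kappa/2\delta)$, agrees with (\ref{exact}). The time-ordered term alone does not, and for $3\kappa/2<\delta<7\kappa/4$ it has the wrong sign. If one instead sets $\zeta=0$ and measures $Y^{ka}$, then $a_0=-3$ and $a_1=T[A]=-6$, so that $g_A=(N_c+2)/3$. This explains the success of time ordering in the quark model limit~\cite{PBG}: there the occupied orbital does not respond to the source.

The idea of differentiating a one-loop energy with respect to a source is not new. Meier and Walliser~\cite{MeW} used it for purely mesonic solitons, which have no term like (\ref{TO}). Johnson and Stetcu~\cite{JS} obtained the RPA corrections to rotationally invariant nuclear observables, and boson expansions for rotational bands go back to Marshalek and Weneser~\cite{MW69}. For the NJL soliton, meson loops have been considered for the mass~\cite{WAR,BRNG}. What we have added is the complete formula for the non-invariant operator $\hat X^{ka}$, its decomposition (\ref{split}), and the behaviour of all its parts under charge conjugation.

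The earlier schemes can now be compared. G-parity does not require the correction to vanish, contrary to the conclusion of ref.~\cite{SW}. The time-ordered term of refs.~\cite{C94,CGP} is contained in the rotational pole of the meson propagator with precisely its usual coefficient, but it does not exhaust even that pole. The term $T[\tilde A-A]$ is the change of the leading order caused by a $1/N_c$ shift of the meson field, an effect which Alkofer and Weigel~\cite{AW} introduced by appeal to PCAC. In the full expansion no such adjustment is needed, since $\langle N|[H,\hat B]|N\rangle=0$ holds order by order for every $B$. For a local chiral rotation this is the PCAC relation, up to the terms by which the cutoff itself breaks the symmetry. We have assumed the existence of the stable soliton, and we have neither removed the cutoff nor evaluated (\ref{main}) for realistic parameters. Whether the agreement of the time-ordered value with experiment survives the other five terms is a numerical question, which (\ref{main}) reduces to an RPA calculation in a weak external field.

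\end{document}
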